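\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fJ}{\mathfrak J}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Essential spectra of coupled Hilbert complexes]{Essential spectra of coupled tensor product Hilbert complexes, and the \texorpdfstring{$\dbar$}{dbar}-Neumann problem on convex domains}
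\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the essential spectrum of the Laplacian of a tensor product of Hilbert complexes whose inner product carries a weight coupling the two factors. For a constant weight this is Berger's formula. For the $\dbar$-Neumann problem we then drop the product structure altogether, and determine the essential spectrum on every bounded convex domain in $\C^n$, in every degree. This gives an explicit formula for convex polyhedra and the exact essential norm of the $\dbar$-Neumann operator on $(0,n-1)$ forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Hilbert complex} $(H,d)$, in the sense of \cite{BL}, consists of a Hilbert space $H=\bigoplus_i H_i$ graded by finitely many integers, and a closed, densely defined operator $d$ of degree one whose range lies in its kernel. The operator $D=d+d^*$ is self-adjoint on $\dom d\cap\dom d^*$, and its square is the \emph{Laplacian} $\Delta=\bigoplus_i\Delta_i$. The \emph{tensor product} of $(H,d)$ and $(H',d')$ has as its differential the closure $\wt d$ of $d\otimes1+\gamma\otimes d'$, where $\gamma=(-1)^j$ on $H_j$. Berger \cite[Theorem~1.1]{Ber} proved that the essential spectrum of its Laplacian is
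\begin{equation}\label{eq:berger}
 \sigma_e(\wt\Delta_i)=\bigcup_{j+k=i}\big(\sigma_e(\Delta_j)+\sigma(\Delta'_k)\big)\cup\big(\sigma(\Delta_j)+\sigma_e(\Delta'_k)\big).
\end{equation}
The proof separates variables, so both the space and the inner product have to be products. In this article we weaken the second requirement for abstract complexes, and we remove both for the $\dbar$-complex of a convex domain.

Let $X$ be a compact Hausdorff space. We call $(H,d)$ a \emph{Hilbert complex over $X$} if $C(X)$ acts on $H$ by a unital $*$-representation of degree zero such that
\begin{enumerate}
 \item[(H1)] the real functions $f$ that preserve $\dom d$ and have bounded commutator $[d,f]$ are dense in $C(X,\R)$;
 \item[(H2)] $[f,(D+\I)^{-1}]$ is compact for all $f\in C(X)$.
\end{enumerate}
The \emph{local essential spectrum} $\sigma_{e,x}(\Delta_j)$ at $x\in X$ is the set of $\lambda\in\R$ such that $f\,a(\Delta_j)$ is non-compact whenever $f\in C(X)$, $a\in C_0(\R)$ and $f(x)a(\lambda)\ne0$. A \emph{weight} is a strictly positive continuous function $\rho$, and $\Delta^\rho$ denotes the Laplacian for the inner product $\langle\rho\,\cdot,\cdot\rangle$. Our first result is the following.

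\begin{thm}\label{thm:coupled}
Let $(H,d)$ and $(H',d')$ be Hilbert complexes over $X$ and $Y$, and let $\rho$ be any weight on $X\times Y$. Then the Laplacian of the tensor product, weighted by $\rho$, satisfies
\begin{equation}\label{eq:coupled}
 \sigma_e(\wt\Delta^\rho_i)=\bigcup_{j+k=i}\ \bigcup_{(x,y)\in X\times Y}
 \Big(\sigma_{e,x}(\Delta_j)+\sigma\big(\Delta'^{\,\rho(x,\cdot)}_k\big)\Big)\cup
 \Big(\sigma\big(\Delta^{\rho(\cdot,y)}_j\big)+\sigma_{e,y}(\Delta'_k)\Big).
\end{equation}
\end{thm}

Every Hilbert complex is a complex over a point, and in that case \eqref{eq:coupled} is \eqref{eq:berger}. The theorem applies, for instance, to products of strictly pseudoconvex domains with an arbitrary continuous weight, whereas \cite{HH,Ber} treat decoupled weights on products.

Condition (H2) cannot be omitted, and it already fails on the bidisc (Remark~\ref{rem:coupled}). The essential spectrum there comes from whole discs in the boundary and not from points. For convex domains we find the objects that replace the points. Let $\Omega\subset\C^n$ be a bounded convex domain and $\varphi\in C^1(\C^n,\R)$. Write $\square^\Omega_q$ for the $\dbar$-Neumann Laplacian on $(0,q)$ forms with coefficients in $L^2(\Omega,e^{-\varphi})$. It is the Laplacian of the maximal extension of $\dbar$, with the normalization $|d\bar x_a|=1$.

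A \emph{boundary limit} of $\Omega$ is a pair $(G,\pi)$, where $G\subset\C^n$ is a convex domain containing no complex line and $\pi\colon\C^n\to\C^n$ is a non-invertible complex affine map, for which there are invertible complex affine maps $\Phi_\nu$ with
\[
 \Phi_\nu\to\pi\qquad\text{and}\qquad\Phi_\nu^{-1}(\Omega)\to G\quad\text{in the local Hausdorff sense.}
\]
Thus $G$ is fibered over $\pi(G)$, which is a flat complex piece of $\partial\Omega$ of some dimension $k\le n-1$. Choose affine coordinates $(z,w)\in\C^k\times\C^{n-k}$ on $G$ in which $\pi$ depends only on $z$ and is isometric in $z$. The forms
\begin{equation}\label{eq:model}
 \sum_{|J|=q}u_J(z,w)\,d\bar z^J,\qquad u_J\in L^2(G,e^{-\varphi\circ\pi})\text{ holomorphic in }w,
\end{equation}
together with the maximal extension of $\dbar$, make up a Hilbert complex. It is the Dolbeault complex of $\pi(G)$ with values in the Bergman spaces of the fibers. We denote its Laplacian by $\square^{G,\pi}$. For $q>k$ the space is zero and the spectrum is empty.

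\begin{thm}\label{thm:convex}
For every bounded convex domain $\Omega\subset\C^n$, every $\varphi\in C^1(\C^n,\R)$ and $0\le q\le n$,
\begin{equation}\label{eq:convex}
 \sigma_e(\square^\Omega_q)=\bigcup_{(G,\pi)}\sigma\big(\square^{G,\pi}_q\big),
\end{equation}
where $(G,\pi)$ runs over the boundary limits of $\Omega$.
\end{thm}

No regularity of the boundary is assumed, and no closure has to be taken on the right. For a convex polyhedron, \eqref{eq:convex} becomes the union of the spectra of the complex faces (Corollary~\ref{cor:poly}). For an arbitrary bounded convex domain with $n\geq2$ and $\varphi=0$, it gives the essential norm of the $\dbar$-Neumann operator $N_{n-1}=(\square^\Omega_{n-1})^{-1}$:
\begin{equation}\label{eq:essnorm}
 \|N_{n-1}\|_e=\sup_F\frac4{\lambda_1(F)}.
\end{equation}
Here $F$ runs over the faces of complex dimension $n-1$ and $\lambda_1$ is the first Dirichlet eigenvalue (Corollary~\ref{cor:norm}). One might expect from \eqref{eq:berger} that the essential spectrum is always the closure of the union of the spectra of the faces. This is false: in Example~\ref{ex:halfline} that union is discrete, while the essential spectrum is a half-line.

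The spectrum of the $\dbar$-Neumann Laplacian was computed for polydiscs by Fu \cite{Fu} and for products by Chakrabarti \cite{Cha}, and the essential spectrum for products in \cite{Ber}. For general bounded convex domains, Fu and Straube \cite{FS} showed that $\sigma_e(\square^\Omega_q)$, $q\geq1$, is empty exactly when $\partial\Omega$ contains no $q$-dimensional variety. Zimmer \cite{Zim} extended this to domains of bounded intrinsic geometry. \v Cu\v ckovi\'c and \c Sahuto\u glu \cite{CS} obtained lower bounds for $\|N_q\|_e$ on convex domains in terms of such varieties. We know of no earlier exact formula in this generality. We make no claim for general pseudoconvex domains. There, analytic discs in the boundary are neither necessary \cite{Mat} nor sufficient \cite{WYZ} for $\sigma_e(\square_1^\Omega)$ to be nonempty.

The proof of Theorem~\ref{thm:coupled} follows the $C^*$-algebraic approach to the HVZ theorem, as in \cite{GI}. The proof of Theorem~\ref{thm:convex} follows the method of limit operators \cite{SW}, which has been used on bounded symmetric domains by Hagger \cite{Hag}. The nested localization in Section~\ref{sec:dbar} is due to Lindner and Seidel \cite{LS}. Affine rescaling of convex domains goes back to Frankel \cite{Fra}, and its combination with potentials of self-bounded gradient appears in \cite{Zim}. The main work here is to show that the $\dbar$-complex can be localized at the affine scale, and to identify its limit when the rescaling collapses.

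\section{Hilbert complexes}

We need two ways of comparing resolvents, and both work through the graph $\Gamma(d)\subset H\oplus H$. Let $P=(P_{ab})_{a,b=1,2}$ be the orthogonal projection onto $\Gamma(d)$, and put $R=(1+\Delta)^{-1}$. Multiplication by $\rho^{1/2}$ is unitary from the weighted space to $H$, so we identify $\Delta^\rho$ with the Laplacian of $(H,\rho^{1/2}d\rho^{-1/2})$.

\begin{lem}\label{lem:graph}
We have $R=P_{11}-P_{22}$. Consequently:
\begin{enumerate}
 \item[(i)] $(1+\Delta^\rho)^{-1}$ depends continuously on $\rho$, in the norm topologies.
 \item[(ii)] Let $E$ be a Hilbert space and $J\colon H\to H\otimes E$ bounded. If $(1-P\otimes1)JP$ and $(1-P)J^*(P\otimes1)$ have norm at most $\eps$, then $\|(R\otimes1)J-JR\|\le4\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
One has $P_{11}=(1+d^*d)^{-1}$ and $1-P_{22}=(1+dd^*)^{-1}$. The identity is now checked on each summand of $H=\ker\Delta\oplus\overline{\operatorname{img}d}\oplus\overline{\operatorname{img}d^*}$. With $V=\rho^{1/2}\oplus\rho^{1/2}$, the projection onto $V\Gamma(d)$ is $VP(PV^2P+1-P)^{-1}PV$, which gives (i). For (ii), write $(P\otimes1)J-JP=(P\otimes1)J(1-P)-(1-P\otimes1)JP$.
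\end{proof}

\begin{lem}\label{lem:conv}
Let $(H^\nu,d^\nu)$, $\nu\in\mathbb N\cup\{\infty\}$, be Hilbert complexes on closed subspaces of one Hilbert space, and let $\Pi_\nu$ be the orthogonal projection onto $H^\nu$. Assume:
\begin{enumerate}
 \item[(a)] every element of $\Gamma(d^\infty)$ is a norm limit of elements of $\Gamma(d^\nu)$;
 \item[(b)] if $u_\nu\in\dom D^\nu$ and $(u_\nu,d^\nu u_\nu,d^{\nu*}u_\nu)$ converges weakly to $(u,v,v')$ along a subsequence, then $u\in\dom d^\infty$ and $d^\infty u=\Pi_\infty v$.
\end{enumerate}
Then $(1+\Delta^\nu)^{-1}\Pi_\nu\to(1+\Delta^\infty)^{-1}\Pi_\infty$ strongly.
\end{lem}

\begin{proof}
Put $T_\nu=(D^\nu\pm\I)^{-1}\Pi_\nu$ and $u_\nu=T_\nu f$. The triples in (b) are bounded. Let $(u,v,v')$ be a weak limit point. Given $y\in\dom d^\infty$, choose $(y_\nu,d^\nu y_\nu)\to(y,d^\infty y)$. Then
\[
 \langle u,d^\infty y\rangle=\lim\langle u_\nu,d^\nu y_\nu\rangle=\langle v',y\rangle,\qquad
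 \langle v+v'\pm\I u,y\rangle=\lim\langle f,y_\nu\rangle=\langle f,y\rangle.
\]
The first identity says that $d^{\infty*}u=\Pi_\infty v'$. By (b), the second then says that $u=T_\infty f$. So $T_\nu\to T_\infty$ weakly. Since $\|T_\nu f\|^2=|\operatorname{Im}\langle T_\nu f,f\rangle|$ for all $\nu\le\infty$, the convergence is strong. Now multiply the operators for the two signs.
\end{proof}

\section{Coupled tensor products of Hilbert complexes}

We keep the notation of Theorem~\ref{thm:coupled} and put $R^\rho=(1+\wt\Delta^\rho)^{-1}$. From \cite[Proposition~3.2]{Ber} we use that the unweighted Laplacian $\wt\Delta$ is the closure of $\Delta\otimes1+1\otimes\Delta'$. Tensor products of $C^*$-algebras are spatial, and $\mathcal B$, $\mathcal K$ denote the bounded and the compact operators.

Let $\mathcal D\subset\mathcal B(H)$ be the $C^*$-algebra of operators that commute with $C(X)$ modulo $\mathcal K(H)$. It contains $\gamma$ and, by (H2), all $a(D)$ with $a\in C_0(\R)$. Put
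\[
 \fB=\mathcal D\otimes\mathcal B(H'),\qquad\fK=\mathcal K(H)\otimes\mathcal B(H'),\qquad\fK'=\mathcal B(H)\otimes\mathcal K(H').
\]
For $x\in X$, let $\fJ_x$ be the closed ideal of $\fB$ generated by $\fK$ and the operators $f\otimes1$ with $f(x)=0$. We write $\rho_x=\rho(x,\cdot)$, and regard it also as a weight on $X\times Y$. The first lemma says that the weight can be frozen at $x$.

\begin{lem}\label{lem:freeze}
We have $R^\rho\in\fB$ and $R^\rho-R^{\rho_x}\in\fJ_x$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:graph}(i), we may assume that $\rho=e^{-2h}$, where $h=\sum_mf_m\otimes g_m$ is a finite sum with $f_m$, $g_m$ as in (H1). Then $h$, and hence $e^{th}$, preserves $\dom\wt d$ with bounded commutator. Therefore $e^{-h}\wt de^h=\wt d+\tau+\tau'$ with
\[
 \tau=\sum_m\int_0^1e^{-th}\big([d,f_m]\otimes g_m\big)e^{th}\,dt,\qquad
 \tau'=\sum_m\int_0^1e^{-th}\big(\gamma f_m\otimes[d',g_m]\big)e^{th}\,dt.
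\]
For $\rho_x$ the $f_m$ are replaced by the constants $f_m(x)$. So the corresponding operators are $\tau_x=0$ and some $\tau'_x$. Clearly $\tau'\in\fB$ and $\tau'-\tau'_x\in\fJ_x$.

For real $s\neq0$ let $T=(\wt D-\I s)^{-1}$. Then $T=(D\otimes1+\gamma\otimes D'+\I s)(\wt\Delta+s^2)^{-1}$. By the joint functional calculus of $D\otimes1$ and $1\otimes D'$, this lies in the closed span of the operators $a(D)\otimes b(D')$ and $\gamma a(D)\otimes b(D')$ with $a,b\in C_0(\R)$. In particular $T\in\fB$.

We claim that $T\tau T$ and $T\tau^*T$ lie in $\fK$. By (H2),
\[
 (D+\I)^{-1}[D,f_m](D+\I)^{-1}=[f_m,(D+\I)^{-1}]
\]
is compact. Hence so is $R[D,f_m]R$, and so is its component $R[d,f_m]R$ of degree one. It follows that $a(D)[d,f_m]a'(D)$ is compact for all $a,a'\in C_0(\R)$. Using (H2) again, so is $a(D)f[d,f_m]f'a'(D)$ for $f,f'\in C(X)$. This shows $T\tau T\in\fK$. Taking adjoints and replacing $s$ by $-s$ gives the claim for $\tau^*$.

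For large $|s|$,
\[
 (\wt D^\rho-\I s)^{-1}=\sum_{l\ge0}T\big(-(\tau+\tau^*+\tau'+\tau'^*)T\big)^l.
\]
Since $\fK$ is an ideal in $\mathcal B(H)\otimes\mathcal B(H')$, every term containing $\tau$ or $\tau^*$ lies in $\fK$. So this resolvent belongs to $\fB$, and modulo $\fJ_x$ it equals $(\wt D^{\rho_x}-\I s)^{-1}$. As $(t-\I s)^{-1}$ generates the $C^*$-algebra $C_0(\R)$, the lemma follows.
\end{proof}

Let $1_i\in\fB$ be the projection onto the vectors of total degree $i$.

\begin{lem}\label{lem:fiber}
The nonzero spectrum of $R^{\rho_x}1_i$ in $\fB/\fJ_x$ consists of the numbers $(1+\lambda)^{-1}$ with
$\lambda\in\bigcup_{j+k=i}\big(\sigma_{e,x}(\Delta_j)+\sigma(\Delta'^{\,\rho_x}_k)\big)$.
\end{lem}

\begin{proof}
Fix $j,k$, and put $S=\sigma_{e,x}(\Delta_j)$ and $S'=\sigma(\Delta'^{\,\rho_x}_k)$. These are closed subsets of $[0,\infty)$. Let $\Theta\colon C_0(\R^2)\to\fB$ be the homomorphism with $\Theta(a\otimes b)=a(\Delta_j)\otimes b(\Delta'^{\,\rho_x}_k)$, extended by zero to the other degrees. The weight $\rho_x$ acts only on the second factor, so $R^{\rho_x}1_i$ is the orthogonal sum over $j+k=i$ of the operators $\Theta\big((1+|s|+|t|)^{-1}\big)$. It therefore suffices to show that $\Theta(g)\in\fJ_x$ if and only if $g$ vanishes on $S\times S'$.

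If $\lambda\notin S$, there are $f$ and $a$ with $f(x)=1$, $a(\lambda)\ne0$ and $fa(\Delta_j)$ compact. Writing $a(\Delta_j)=fa(\Delta_j)+(1-f)a(\Delta_j)$, we see that $a(\Delta_j)\otimes1\in\fJ_x$. Also $b(\Delta'^{\,\rho_x}_k)=0$ if $b$ vanishes on $S'$. So the closed ideal $\Theta^{-1}(\fJ_x)$ has no common zero outside $S\times S'$, and contains every $g$ vanishing on this set.

Conversely, let $(\lambda,\mu)\in S\times S'$. By the definition of $S$, the commutative subalgebra of $\mathcal D/\mathcal K(H)$ generated by $C(X)$ and the $a(\Delta_j)$ has a character with $f\mapsto f(x)$ and $a(\Delta_j)\mapsto a(\lambda)$. Extend it to a state $\omega$ of $\mathcal D$ that vanishes on $\mathcal K(H)$. Likewise, extend $b(\Delta'^{\,\rho_x}_k)\mapsto b(\mu)$ to a state $\omega'$ of $\mathcal B(H')$. The state $\omega\otimes\omega'$ vanishes on $\fK$, and by the Cauchy--Schwarz inequality on $(f\otimes1)\fB$ whenever $f(x)=0$. Hence it vanishes on $\fJ_x$. Its value on $\Theta(g)$ is $g(\lambda,\mu)$.
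\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
The intersection of the ideals $\fK$ and $\fK'$ of $\mathcal B(H)\otimes\mathcal B(H')$ is their product, namely the compact operators. So the essential spectrum of $R^\rho1_i$ is the union of its spectra modulo $\fK$ and modulo $\fK'$. The image of $C(X)\otimes1$ is central in $\fB/\fK$. By the local principle \cite[Theorem~7.47]{Dou}, the spectrum of an element of $\fB/\fK$ is thus the union of its spectra in the quotients $\fB/\fJ_x$. By Lemmas~\ref{lem:freeze} and~\ref{lem:fiber}, the spectrum modulo $\fK$ accounts exactly for the first family of sets in \eqref{eq:coupled}. Exchanging the factors by the unitary equivalence $u\otimes u'\mapsto(-1)^{jk}u'\otimes u$ on $H_j\otimes H'_k$ gives the second.
\end{proof}

\begin{example}
Let $\Omega_1$, $\Omega_2$ be smoothly bounded, strictly pseudoconvex domains. The $\dbar$-complex of $\Omega_1$ is a complex over $\overline\Omega_1$. Indeed, $N_q$ is compact for $q\ge1$, so $(D+\I)^{-1}$ is a compact perturbation of $-\I B$, with $B$ the Bergman projection. Moreover $(1-B)fB=\dbar^*N_1(\dbar f\wedge B)$ is compact for smooth $f$. Powers of a peak function show that $\sigma_{e,x}(\square_0)=\{0\}$ for $x\in\partial\Omega_1$, and all other local essential spectra are empty. The $\dbar$-complex of $\Omega_1\times\Omega_2$ is the tensor product complex \cite[Lemma~3.6]{BL}. So for every real $\varphi\in C(\overline\Omega_1\times\overline\Omega_2)$, with the weights indicated,
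\[
 \sigma_e\big(\square_q^{\Omega_1\times\Omega_2,\varphi}\big)=\bigcup_{x\in\partial\Omega_1}\sigma\big(\square_q^{\Omega_2,\varphi(x,\cdot)}\big)\ \cup\bigcup_{y\in\partial\Omega_2}\sigma\big(\square_q^{\Omega_1,\varphi(\cdot,y)}\big).
\]
\end{example}

\begin{rem}\label{rem:coupled}
(i) The Dolbeault and de~Rham complexes of a complete manifold are complexes over any compactification $X$ for which the smooth functions with $|df|\to0$ at infinity are dense in $C(X)$. This follows from Rellich's lemma.

(ii) For $H'=\C$, Theorem~\ref{thm:coupled} says that $\sigma_e(\Delta_i^\rho)$ does not depend on $\rho$. On the bidisc, with $X$ its closure, (H1) holds and $\sigma_e(\square_1)\ne\emptyset$. But the weight $e^{-t|x|^2}$ gives $\square_1\ge t$ by H\"ormander's estimate. So (H2) fails there, and it cannot be omitted from the theorem.
\end{rem}

\section{Rescaled Dolbeault complexes}

From now on $\Omega$ and $\varphi$ are as in Theorem~\ref{thm:convex}, and we may assume that $\varphi$ has compact support. Multiplying by $e^{-\varphi/2}$, we work in the unweighted space $H=L^2_{0,\bullet}(\Omega)$ with $d=\dbar+\frac12\dbar\varphi\wedge{}$. We treat the complex \eqref{eq:model} in the same way. We write $R=(1+\square^\Omega)^{-1}$, and $B_T$ for the Euclidean ball of radius $T$ about $0$.

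We use two classical estimates. On any bounded pseudoconvex domain, $\sum_{J,a}\|\partial u_J/\partial\bar x_a\|^2\le\|\dbar u\|^2+\|\dbar^*u\|^2$ for $u\in\dom\dbar\cap\dom\dbar^*$, see \cite[Corollary~2.13]{Str}. Since $d-\dbar$ is bounded, this gives
\begin{equation}\label{eq:KM}
 \sum_{J,a}\|\partial u_J/\partial\bar x_a\|^2\le C\big(\|Du\|^2+\|u\|^2\big)\qquad(u\in\dom D).
\end{equation}
Next, let $\kappa$ be smooth and plurisubharmonic on a convex domain, which carries a constant Hermitian metric. At a given point, choose orthonormal coordinates in which the Levi form of $\kappa$ is diagonal with eigenvalues $\beta_a$, and put $|g|_\kappa^2=\sum_J|g_J|^2/\sum_{a\in J}\beta_a$. The H\"ormander--Demailly theorem \cite[Theorem~VIII.6.1]{Dem} states that every $\dbar$-closed $g\in L^2_{0,q}(e^{-\kappa})$, $q\ge1$, can be written as $g=\dbar v$ with
\begin{equation}\label{eq:HD}
 \int|v|^2e^{-\kappa}\le\int|g|_\kappa^2e^{-\kappa},
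\end{equation}
provided the right side is finite.

Let $\psi$ be the potential constructed in Lemma~\ref{lem:barrier}, and let $|v|_x$ be the Hermitian metric given by its Levi form. For an operator-valued $1$-form $\theta$ put $|\theta|_x=\sup\{\|\theta(v)\|:|v|_x\le1\}$. If $\theta$ has type $(0,1)$, then diagonalizing the Levi form gives
\begin{equation}\label{eq:pointwise}
 |\theta\wedge u|_\psi\le n|\theta|_x|u|,\qquad|g|_\psi\le C|g|.
\end{equation}
The second inequality holds because $\Omega$ is bounded, so that $|v|_x\ge c|v|$.

The next estimate is of Donnelly--Fefferman type, and the argument is that of Berndtsson and Charpentier \cite{BC}.

\begin{lem}\label{lem:DF}
If $g\in L^2_{\mathrm{loc}}$ is a $\dbar$-closed form of positive degree on $\Omega$ with $\int|g|^2_\psi<\infty$, then $g=\dbar v$ with $\|v\|^2\le C\int|g|_\psi^2$.
\end{lem}

\begin{proof}
Put $\kappa=\eps\psi$. On a convex domain $\Omega'\Subset\Omega$, let $v$ be the solution of minimal norm in $L^2(e^{-\kappa/2})$. Then $e^{\kappa/2}v$ is orthogonal to $\ker\dbar$ in $L^2(e^{-\kappa})$. So it is the minimal solution in that space for the right side $e^{\kappa/2}(g+\frac12\dbar\kappa\wedge v)$, and \eqref{eq:HD} yields
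\begin{equation}\label{eq:BC}
 \int|v|^2\le\int\big|g+\tfrac12\dbar\kappa\wedge v\big|_\kappa^2.
\end{equation}
By \eqref{eq:pointwise} and Lemma~\ref{lem:barrier}, $|\dbar\kappa\wedge v|_\kappa\le C\sqrt\eps\,|v|$. For small $\eps$, independent of $\Omega'$, this term can be absorbed. Now exhaust $\Omega$ and take a weak limit.
\end{proof}

A cut-off function need not have small Euclidean gradient in order to almost preserve the graph of $d$. It is enough that its gradient be small in the metric $|\cdot|_x$.

\begin{lem}\label{lem:cutoff}
Let $E_1,E_2$ be separable Hilbert spaces, and let $\eta\colon\Omega\to\mathcal B(E_1,E_2)$ be of class $C^1$. Let $u,v$ be $E_1$-valued $L^2_{\mathrm{loc}}$ forms with $du=v$ in the sense of distributions near the support of $\eta$ in $\Omega$, and with $\eta u,\eta v\in L^2$. Then
\[
 \dist\big((\eta u,\eta v),\Gamma(d)\otimes E_2\big)^2\le C\int_\Omega|\nabla\eta|_x^2\big(|u|^2+|v|^2\big),
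\]
where $\nabla\eta$ is the differential of $\eta$, and $C$ depends only on $\Omega$ and $\varphi$.
\end{lem}

\begin{proof}
After multiplying by $e^{\varphi/2}$, we may assume that $\varphi=0$. Call the integral $M^2$. Lemma~\ref{lem:DF} applies componentwise to $E_2$-valued forms. The form $\dbar\eta\wedge v=\dbar(\eta v)$ is closed, so by \eqref{eq:pointwise} it equals $\dbar v'$ with $\|v'\|\le CM$. Then
\[
 \dbar\eta\wedge u+v'=\dbar(\eta u)-(\eta v-v')
\]
is closed as well, and by \eqref{eq:pointwise} it equals $\dbar u'$ with $\|u'\|\le CM$. The pair $(\eta u-u',\eta v-v')$ lies in $\Gamma(d)\otimes E_2$.
\end{proof}

Now let $(G,\pi)$ be a boundary limit, with maps $\Phi_\nu$ and domains $\Omega_\nu=\Phi_\nu^{-1}(\Omega)$. Convergence means that each compact subset of $G$ lies in $\Omega_\nu$ for large $\nu$, and that for all $T,\delta>0$ we have $\Omega_\nu\cap B_T\subset G+B_\delta$ for large $\nu$. We may assume that $0\in G$. The set $\pi(G)\subset\overline\Omega$ lies in $\partial\Omega$, since a fiber of $\pi$ over a point of $\Omega$ would be contained in $\overline G$, which contains no complex line.

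Take the singular value decomposition of the linear part of $\Phi_\nu$ and pass to a subsequence. After composing with linear maps that converge to an invertible one, we get
\begin{equation}\label{eq:normal}
 \Phi_\nu(z,w)=p_\nu+U_\nu(z,\tau_{\nu,1}w_1,\dots,\tau_{\nu,n-k}w_{n-k}),\qquad U_\nu\text{ unitary},\quad0<\tau_{\nu,a}\to0.
\end{equation}
This changes $(G,\pi)$ only by a linear change of coordinates. We write $\xi=(z,w)$, $\varphi_\nu=\varphi\circ\Phi_\nu$ and $\varphi_\infty=\varphi\circ\pi$.

Rotating forms by $U_\nu$, composing their coefficients with $\Phi_\nu$, and multiplying by $|\det\Phi_\nu'|$ defines a unitary map $\mathcal U_\nu\colon H\to H^\nu=L^2_{0,\bullet}(\Omega_\nu)$. It carries $d$ to the maximal extension of
\[
 d^\nu=e^{-\varphi_\nu/2}\Big(\dbar_z+\sum_a\tau_{\nu,a}^{-1}\,d\bar w_a\wedge\frac{\partial}{\partial\bar w_a}\Big)e^{\varphi_\nu/2},
\]
and \eqref{eq:KM} becomes
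\begin{equation}\label{eq:KMnu}
 \sum_{J,a}\|\partial u_J/\partial\bar z_a\|^2+\sum_{J,a}\tau_{\nu,a}^{-2}\|\partial u_J/\partial\bar w_a\|^2\le C\big(\|D^\nu u\|^2+\|u\|^2\big).
\end{equation}
Let $(H^\infty,d^\infty)$ be the complex \eqref{eq:model}. We regard all these spaces as subspaces of $L^2_{0,\bullet}(\C^n)$, and extend $R_\nu=\mathcal U_\nu R\,\mathcal U_\nu^*$ and $R_\infty=(1+\square^{G,\pi})^{-1}$ by zero on the orthogonal complements.

\begin{prop}\label{prop:limit}
We have $R_\nu\to R_\infty$ strongly. If $f_\nu\to f$ weakly, then $R_\nu f_\nu\to R_\infty f$ in $L^2(K)$ for every compact $K\subset G$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the space of all $L^2$ forms on $G$ whose coefficients are holomorphic in $w$. Call a form \emph{horizontal} if it contains no $d\bar w_a$, and \emph{vertical} if each of its terms contains one. Then $H^\infty$ is the horizontal part of $\mathcal A$.

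Call $u\in\mathcal A$ \emph{regular} if it extends to some $G+B_\delta$, holomorphically in $w$ and with all derivatives in $L^2$. Replacing $u(\xi)$ by $u(t\xi)$ with $t\uparrow1$ and then mollifying shows that regular forms are dense in $\mathcal A$, and that the horizontal ones are a core for $d^\infty$. In particular, $d^\infty$ is densely defined.

We claim that the following are norm limits of elements of $\Gamma(d^\nu)$: all elements of $\Gamma(d^\infty)$, and all pairs $(0,f)$ with $f\in\mathcal A$ vertical. Multiplication by $e^{-\varphi_\nu/2}$ converges strongly to multiplication by $e^{-\varphi_\infty/2}$, which is an automorphism of $\mathcal A$ preserving the two types. So we may assume that $\varphi=0$. Since the limits form a closed subspace, it suffices to treat two kinds of pairs $Z$:
\begin{itemize}
 \item $Z=(u,\dbar_zu)$ with $u$ regular and horizontal. Put $y_\nu=u$.
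 \item $Z=(0,f_0\,d\bar w_a\wedge d\bar\xi^J)$ with $f_0$ regular. Put $y_\nu=\tau_{\nu,a}\bar w_af_0\,d\bar\xi^J$.
\end{itemize}
In both cases $Z_\nu=(y_\nu,d^\nu y_\nu)$, computed on $G+B_\delta$, converges in $L^2$ on bounded sets to the extension of $Z$.

To cut off, we need to control the metric on $\Omega_\nu$. For large $\nu$, this domain contains $\overline B_c$ and no complex disc of radius $C$ centered at $0$. If it contains a disc of radius $r$ centered at $\xi\ne0$, then taking convex combinations with $-c\xi/|\xi|$ gives one of radius $rc/(c+|\xi|)$ centered at $0$. By Lemma~\ref{lem:barrier}, the pulled back metric therefore satisfies $|v|_\xi\ge c'|v|/(1+|\xi|)$, uniformly in $\nu$.

Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $\chi_T(\xi)=\chi(\xi/T)$ for $T\ge1$. Then $|\nabla\chi_T|_\xi\le C$, uniformly in $\nu$ and $T$. For large $\nu$ we have $\Omega_\nu\cap B_{3T}\subset G+B_\delta$, so Lemma~\ref{lem:cutoff}, transported by $\mathcal U_\nu$, applies to $\chi_TZ_\nu$. Since $1_{\Omega_\nu}\to1_G$ almost everywhere, we obtain
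\[
 \limsup_\nu\ \dist\big(Z,\Gamma(d^\nu)\big)\le C\|Z\|_{L^2(G\setminus B_T)}.
\]
Letting $T\to\infty$ proves the claim, and with it (a) of Lemma~\ref{lem:conv}.

Now let $u_\nu,u,v,v'$ be as in (b). The weak limits vanish almost everywhere outside $G$, and $u\in\mathcal A$ by \eqref{eq:KMnu}. If $f\in\mathcal A$ is vertical, the claim gives $y_\nu\in\dom d^\nu$ with $y_\nu\to0$ and $d^\nu y_\nu\to f$. Hence $\langle u,f\rangle=\lim\langle d^{\nu*}u_\nu,y_\nu\rangle=0$, and so $u\in H^\infty$.

Denote horizontal parts by a superscript $h$. Then $(d^\nu u_\nu)^h=(\dbar_z+\frac12\dbar_z\varphi_\nu\wedge{})u_\nu^h$. In the limit, $v^h=(\dbar_z+\frac12\dbar\varphi_\infty\wedge{})u$ as distributions on $G$. It follows that $v^h$ is holomorphic in $w$, that $u\in\dom d^\infty$, and that $d^\infty u=v^h=\Pi_\infty v$. So Lemma~\ref{lem:conv} gives the strong convergence.

Finally, if $f_\nu\to f$ weakly, then $R_\nu f_\nu\to R_\infty f$ weakly, by self-adjointness. By \eqref{eq:KMnu} and the ellipticity of the Cauchy--Riemann system, $R_\nu f_\nu$ is bounded in the Sobolev space $W^{1,2}$ near $K$. Rellich's lemma finishes the proof.
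\end{proof}

\section{Applications to the \texorpdfstring{$\dbar$}{dbar}-complex}\label{sec:dbar}

We now combine Proposition~\ref{prop:limit} with the affine maps $g_x$ and the partitions of unity of Lemma~\ref{lem:partition}. If $x_\nu\to p\in\partial\Omega$, then along a subsequence the maps $\Phi_\nu=g_{x_\nu}$ define a boundary limit with $\pi(0)=p$. Indeed, $g_x^{-1}(\Omega)$ contains $B_c$ and no disc of radius $C$ centered at $0$. So the maps $g_x$ are bounded, and Blaschke's selection theorem gives a limit domain $G$ without complex lines. The limit map $\pi$ is not invertible, because $\pi(B_c)\subset\overline\Omega$ and $\pi(0)\in\partial\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\lambda\ge0$ and $\mu=(1+\lambda)^{-1}$. All forms below have degree $q$.

Suppose that $\lambda\in\sigma(\square_q^{G,\pi})$. Given $\eps>0$, choose a unit vector $f\in H^\infty$ with $\|(R_\infty-\mu)f\|<\eps$, and put $u_\nu=\mathcal U_\nu^*(1_{\Omega_\nu}f)$. Then $\|u_\nu\|\to1$, and $u_\nu\to0$ weakly because the volume of $\Phi_\nu(B_T)$ tends to zero for each $T$. By Proposition~\ref{prop:limit}, $\lim\|(R-\mu)u_\nu\|<\eps$. Since $\eps$ is arbitrary, $\lambda\in\sigma_e(\square^\Omega_q)$.

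Conversely, suppose that $\lambda\in\sigma_e(\square_q^\Omega)$. Let $\eta\colon\Omega\to L^2(S)$ be as in Lemma~\ref{lem:partition}. Multiplication by $\eta$ is an isometry $J\colon H\to H\otimes L^2(S)$. Apply Lemma~\ref{lem:cutoff} to $\eta(x)\colon\C\to L^2(S)$ and to its adjoint. Then Lemma~\ref{lem:graph}(ii) gives $\|(R\otimes1)J-JR\|\le C\eps$. For each $m\ge1$, fix $\eta^m$, with associated compact set $S_m\subset S$, such that this norm is at most $2^{-m}$. Write $\eta^m_s(x)=\eta^m(x)(s)$. For a unit vector $u$ we then have
\[
 \int_S\|(R-\mu)\eta^m_su\|^2\,ds\le\big(\|(R-\mu)u\|+2^{-m}\big)^2,\qquad\int_S\|\eta^m_su\|^2\,ds=1.
\]
So there is $s\in S$ with $\eta_s^mu\ne0$ such that $u'=\eta_s^mu/\|\eta_s^mu\|$ satisfies
\begin{equation}\label{eq:step}
 \|(R-\mu)u'\|\le\|(R-\mu)u\|+2^{-m}.
\end{equation}

By \eqref{eq:KM}, $1_KR$ is compact for compact $K\subset\Omega$. Hence a weakly null Weyl sequence for $R$ at $\mu\ne0$ tends to zero in $L^2(K)$. For each $\nu$ we can therefore find a unit vector $u_\nu^{\nu+1}$ that vanishes where $\dist(x,\partial\Omega)\ge1/\nu$ and has $\|(R-\mu)u^{\nu+1}_\nu\|\le2^{-\nu}$. Apply \eqref{eq:step} successively for $m=\nu,\nu-1,\dots,1$. This gives $s_m\in S$, depending on $\nu$, and unit vectors $u_\nu^m$ proportional to $\eta^m_{s_m}u_\nu^{m+1}$, with
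\[
 \|(R-\mu)u_\nu^m\|\le2^{1-m}\qquad(1\le m\le\nu).
\]
Choose a point $x_\nu$ with $u_\nu^1(x_\nu)\ne0$. Then $\dist(x_\nu,\partial\Omega)<1/\nu$, and $\eta^m_{s_m}(x_\nu)\ne0$ for all $m\le\nu$. Pass to a subsequence along which $\Phi_\nu=g_{x_\nu}$ defines a boundary limit $(G,\pi)$. This limit does not depend on $m$.

Fix $m$. If $u_\nu^m(y)\ne0$, then $g=\Phi_\nu^{-1}g_y$ lies in $S_m$. We have $\Phi_\nu^{-1}(y)=g(0)$ and $\Omega_\nu\supset g(B_c)$. So the points $\Phi_\nu^{-1}(y)$ are bounded, and they stay a fixed distance away from $\partial\Omega_\nu$. For large $\nu$ they lie in one compact subset of $G$, and this remains true in the coordinates \eqref{eq:normal}. Thus the unit vectors $f_\nu=\mathcal U_\nu u_\nu^m$ are supported in one compact set $K\subset G$. Let $f$ be a weak limit point. Proposition~\ref{prop:limit} gives $\|(R_\infty-\mu)f\|\le2^{1-m}$ and, along the corresponding subsequence,
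\[
 \mu\le\lim\|1_KR_\nu f_\nu\|+2^{1-m}=\|1_KR_\infty f\|+2^{1-m}\le\|f\|+2^{1-m}.
\]
Letting $m\to\infty$, we see that $\mu$ is in the spectrum of $R_\infty$ in degree $q$. As $\mu\neq0$, this means that $\lambda\in\sigma(\square_q^{G,\pi})$.
\end{proof}

A convex domain without complex lines embeds affinely in a product of half-planes, so its Bergman space is nonzero. If $G=F\times G_0$ and $\pi$ is the projection onto $F$, then \eqref{eq:model} is the $\dbar$-complex of $F$ tensored with the Bergman space of $G_0$. Hence in this case
\begin{equation}\label{eq:split}
 \sigma(\square_q^{G,\pi})=\sigma(\square_q^F).
\end{equation}
For polyhedra, all boundary limits are of this kind.

\begin{cor}\label{cor:poly}
Let $\Omega=\{\re\ell_r<c_r,\ 1\le r\le m\}$ be bounded, with $\ell_r$ complex linear. For $p\in\partial\Omega$ put $I_p=\{r:\re\ell_r(p)=c_r\}$, $V_p=\bigcap_{r\in I_p}\ker\ell_r$, and
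\[
 F_p=\{x\in p+V_p:\re\ell_r(x)<c_r\text{ for }r\notin I_p\}.
\]
Then $\sigma_e(\square_q^\Omega)=\bigcup_{p\in\partial\Omega}\sigma(\square_q^{F_p})$ for all $q$.
\end{cor}

\begin{proof}
Let $(G,\pi)$ be a boundary limit with $0\in G$, and put $p=\pi(0)$. As noted above, every $p\in\partial\Omega$ occurs. Let $A_\nu$ and $A$ be the linear parts of $\Phi_\nu$ and $\pi$. For $r\in I_p$, the numbers $\eps_{r,\nu}=c_r-\re\ell_r(\Phi_\nu(0))$ are positive and tend to zero. The functionals $\eps_{r,\nu}^{-1}\ell_r\circ A_\nu$ are bounded, because $\Omega_\nu$ contains a fixed ball. Along a subsequence they converge to functionals $\ell'_r$. Then $A(\C^n)\subset V_p$, and
\[
 G=\{\re\ell'_r<1\text{ for }r\in I_p\}\cap\{\re\ell_r\circ\pi<c_r\text{ for }r\notin I_p\}.
\]
Let $V'=\bigcap_{r\in I_p}\ker\ell'_r$. Rank cannot increase in the limit, so $\dim V'\ge\dim V_p$. Also $V'\cap\ker A=0$, since $G$ contains no complex line. So $A\colon V'\to V_p$ is bijective and $\C^n=V'\oplus\ker A$. In this splitting $G=F_p\times G_0$, and \eqref{eq:split} applies.
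\end{proof}

By a \emph{maximal face} of $\Omega$ we mean the interior in $L$ of $L\cap\partial\Omega$, when nonempty, where $L$ is a complex affine hyperplane disjoint from $\Omega$. We write $\nabla^2$ for the Euclidean Laplacian, and $\lambda_1(F)$ for the first Dirichlet eigenvalue of $-\nabla^2$ on $F$.

\begin{cor}\label{cor:norm}
Let $n\ge2$ and $\varphi=0$. Then $\inf\sigma_e(\square_{n-1}^\Omega)=\frac14\inf_F\lambda_1(F)$, where $F$ runs over the maximal faces. Equivalently, \eqref{eq:essnorm} holds, an empty supremum being zero.
\end{cor}

\begin{proof}
Let $F$ be a maximal face, and choose unitary affine coordinates with $L=\{w=0\}$ and $0\in F$. Put $G_0=\{w:(0,tw)\in\Omega\text{ for some }t>0\}$ and $\Phi_t(z,w)=(z,tw)$. We check that $\Phi_t^{-1}(\Omega)\to F\times G_0$ as $t\to0$. If $(z,w)\in F\times G_0$, then
\[
 (z,tw)=(1-s)\big(z/(1-s),0\big)+s\,(0,tw/s)\in\Omega
\]
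for $s$ small and then $t$ small. Conversely, if $(z,tw)\in\Omega$, then a convex combination with $(-sz,0)\in F$ shows that $w\in G_0$, and as $t\to0$ the limit points of such $z$, for bounded $w$, lie in $\overline F$. The cone $G_0$ lies in a half-plane, so we have a boundary limit. By \eqref{eq:split}, $\sigma(\square^F_{n-1})\subset\sigma_e(\square^\Omega_{n-1})$. In top degree, $\square^F_{n-1}$ is $-\frac14\nabla^2$ with Dirichlet conditions. This gives one inequality.

For the other, let $(G,\pi)$ be a boundary limit with $k=n-1$. Then $\pi(G)$ lies in a maximal face $F$, and we must show that $\square_k^{G,\pi}\ge\lambda_1(F)/4$. Let $F'\Supset F$ be a dilate of $F$, with first eigenvalue $\lambda'$ and positive first eigenfunction $e$. Since $F'$ is convex, $\kappa=-2\log e$ is convex \cite[Theorem~6.1]{BrL}. With $\beta=\frac12|\nabla\log e|$ we have
\[
 |\tfrac12\dbar\kappa|=\beta,\qquad\tfrac14\nabla^2\kappa=\tfrac12\lambda'+2\beta^2.
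\]
Every $g\in H^\infty_k$ is $\dbar$-closed on $G$, and $|g|_\kappa^2=4|g|^2/\nabla^2\kappa$. Apply \eqref{eq:HD} on $G$ with the weight $\kappa(z)$ and the metric $|dz|^2+\eps^2|dw|^2$. The vertical part of the solution is $O(\eps)$, so a weak limit as $\eps\to0$ is a solution in $\dom d^\infty$. Thus \eqref{eq:HD} holds within the complex $(H^\infty,d^\infty)$ in degree $k$.

Multiplication by $e^{\kappa/2}$ preserves $\dom d^\infty$. So the argument for \eqref{eq:BC} applies within this complex, and gives $v$ with $d^\infty v=g$ and
\[
 \|v\|^2\le\int_G\frac{(|g|+\beta|v|)^2}{\lambda'/2+2\beta^2}\le\frac2{\lambda'}\|g\|^2+\frac12\|v\|^2,
\]
by the Cauchy--Schwarz inequality. Hence $\|v\|^2\le4\|g\|^2/\lambda'$. For $g\in\dom d^{\infty*}$, the identity $\|g\|^2=\langle v,d^{\infty*}g\rangle$ now yields $\|d^{\infty*}g\|^2\ge\frac14\lambda'\|g\|^2$. Finally let $F'$ shrink to $F$.
\end{proof}

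In $\C^2$ this determines $\|N_1\|_e$ for all bounded convex domains. For the bidisc it gives $4/j_{0,1}^2$, with $j_{0,1}$ the first positive zero of the Bessel function $J_0$, in agreement with \cite{Fu}. We conclude by showing that boundary limits other than products are needed in \eqref{eq:convex}.

\begin{example}\label{ex:halfline}
Let $\varphi=0$, $h(z)=(2-|z|^2)^{-1}$ and
\[
 \Omega=\{(z,w)\in\C^2:|z|<1,\ h(z)|w|^2<\re w\}.
\]
This domain is bounded, and it is convex because $h(z)|w|^2$ is convex for $|z|<1$. Where $|z|<1$ and $w\ne0$, the boundary is $\re(1/w)=h(z)$. This part contains no analytic disc, since $h_{z\bar z}\ge\frac14$. So the maximal faces are the unit disc $\mathbb D\times\{0\}$ and the discs $\{z\}\times\{|w-\frac12|<\frac12\}$ with $|z|=1$. The union of their spectra is a discrete set. Nevertheless,
\[
 \sigma_e(\square^\Omega_1)=\big[\,j_{0,1}^2/4,\infty\big).
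\]

The inclusion $\subset$ follows from Corollary~\ref{cor:norm}. For the converse, take $\Phi_t(z,w)=(z,\I t+t^2w)$ with $t\to0$. This gives the boundary limit $G=\{|z|<1,\ \re w>h(z)\}$ with $\pi(z,w)=(z,0)$. By the Paley--Wiener theorem, the coefficients in \eqref{eq:model} are the Laplace transforms $\int_0^\infty f(z,s)e^{-sw}\,ds$, with squared norm a constant multiple of $\int_0^\infty\int_{\mathbb D}|f|^2e^{-2sh}\,ds/s$. So the complex \eqref{eq:model} is the direct integral over $s>0$ of the $\dbar$-complexes of $\mathbb D$ with the weights $e^{-2sh}$.

By Lemma~\ref{lem:graph}(i), the bottom $\mu(s)$ of their spectrum in degree one is continuous in $s\ge0$. Hence $\mu(s)\in\sigma(\square_1^{G,\pi})$ for every $s\geq0$. Now $\mu(0)=j_{0,1}^2/4$, and $\mu(s)\ge s/2$ by \eqref{eq:HD}. So the values $\mu(s)$ cover the half-line.
\end{example}

\appendix

\section{A Hermitian metric and partitions of unity on convex domains}

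Let $\Omega\subset\C^n$ be a bounded convex domain, and put $\delta(x,v)=\sup\{t:x+\zeta v\in\Omega\text{ for }|\zeta|<t\}$. The constants in this appendix depend only on $n$. The function below is the universal barrier of Nesterov and Nemirovskii \cite{NN}.

\begin{lem}\label{lem:barrier}
There is a smooth function $\psi$ on $\Omega$ whose Levi form $|v|_x^2=\sum\psi_{a\bar b}(x)v_a\bar v_b$ satisfies
\[
 c\le|v|_x\,\delta(x,v)\le C,\qquad|\psi'(v)|\le C|v|_x,\qquad|\psi'''(v_1,v_2,v_3)|\le C|v_1|_x|v_2|_x|v_3|_x.
\]
\end{lem}

\begin{proof}
Let $N=2n$. Let $K_x$ be the convex body of real linear functionals $\ell$ with $\ell(y-x)\le1$ for all $y\in\Omega$, and put $\psi(x)=\log\operatorname{vol}K_x$. The map $\ell\mapsto\ell/(1-\ell(v))$ takes $K_x$ onto $K_{x+v}$ and has Jacobian $(1-\ell(v))^{-N-1}$. Writing $\mathbb E$ for the average over $K_x$, we get
\[
 \psi(x+v)=\psi(x)+\log\mathbb E\,(1-\ell(v))^{-N-1}.
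\]
Put $m(v)=\max_{K_x}|\ell(v)|$. By the separation theorem, $1/m(v)=\sup\{t:x\pm tv\in\Omega\}$. Differentiating at $v=0$ shows that the $r$th derivative of $\psi$ is bounded by $C_r\,m(v_1)\cdots m(v_r)$, and that
\[
 \psi''(v,v)=(N+1)(N+2)\,\mathbb E\,\ell(v)^2-(N+1)^2\big(\mathbb E\,\ell(v)\big)^2\ge(N+1)\,\mathbb E\,\ell(v)^2.
\]
If $|\ell_0(v)|=m(v)$ with $\ell_0\in K_x$, then $|\ell(v)|\ge m(v)/2$ on $\frac34\ell_0+\frac14K_x\subset K_x$. Hence $\mathbb E\,\ell(v)^2\ge4^{-N-1}m(v)^2$. So $|v|_x^2=\frac14\big(\psi''(v,v)+\psi''(\I v,\I v)\big)$ is comparable to $m(v)^2+m(\I v)^2$, which by convexity is comparable to $\delta(x,v)^{-2}$. All three estimates follow.
\end{proof}

Let $S$ be the Lie group of affine maps of $\C^n$ whose linear part is upper triangular with positive diagonal, equipped with a left Haar measure. By the Gram--Schmidt process, for $x\in\Omega$ there is a unique $g_x\in S$, $g_x(\xi)=x+A_x\xi$, with $|A_x\xi|_x=|\xi|$ for all $\xi$. It depends smoothly on $x$. By Lemma~\ref{lem:barrier}, $g_x^{-1}(\Omega)$ contains $B_c$ and no complex disc of radius $C$ centered at $0$.

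\begin{lem}\label{lem:partition}
For every $\eps>0$ there are a compact set $S'\subset S$ and a $C^1$ map $\eta\colon\Omega\to L^2(S,\R)$, with $\eta(x)(s)$ jointly continuous, such that $\|\eta(x)\|=1$, $|\nabla\eta|_x\le\eps$, and
\[
 \eta(x)(s)\,\eta(y)(s)\ne0\quad\Longrightarrow\quad g_x^{-1}g_y\in S'.
\]
\end{lem}

\begin{proof}
Let $L_g$ denote left translation on $L^2(S)$. Fix $k\in C_c^\infty(S)$ with $k\ge0$ and $\int k=1$. The group $S$ is solvable, hence amenable. So by Reiter's condition \cite[Chapter~4]{Pat}, for each $\eps'>0$ there is a real unit vector $\zeta_0\in C_c(S)$ with $\|L_g\zeta_0-\zeta_0\|\le\eps'$ for all $g$ in the support of $k$. Put $\zeta=\int k(g)L_g\zeta_0\,dg$, so that $\|\zeta-\zeta_0\|\le\eps'$.

For $Y$ in the Lie algebra, let $Yk$ be the derivative of $L_{\exp tY}k$ at $t=0$. It has integral zero, so
\[
 \Big\|\frac{d}{dt}\Big|_{t=0}L_{\exp tY}\zeta\Big\|=\Big\|\int(Yk)(g)\,(L_g\zeta_0-\zeta_0)\,dg\Big\|\le C\eps'|Y|.
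\]
Define $\eta(x)=L_{g_x}\zeta/\|\zeta\|$. The support condition holds with $S'=(\operatorname{supp}\zeta)(\operatorname{supp}\zeta)^{-1}$.

It remains to show that $Y=g_x^{-1}\partial_vg_x$ satisfies $|Y|\le C|v|_x$, since then $|\nabla\eta|_x\le C\eps'$. The translation part of $Y$ is $A_x^{-1}v$, which has norm $|v|_x$. Its linear part $M=A_x^{-1}\partial_vA_x$ is upper triangular with real diagonal, so $\|M\|\le C\|M+M^*\|$. Differentiating $|A_x\xi|_x^2=|\xi|^2$ and using the bound on $\psi'''$ gives $\|M+M^*\|\le C|v|_x$.
\end{proof}

\begin{thebibliography}{WYZ26}
\bibitem[Mat98]{Mat} P.~Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1998.
\end{thebibliography}

\end{document}
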